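\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{xmpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
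\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\wdim}{wdim}

\begin{document}

\title{Serre's criterion for toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thompson extended Kato's theory of log regular schemes from saturated log structures to fine log structures whose characteristic monoids are torsion-free. We treat all fine log structures and prove a logarithmic form of Serre's theorem: a fine log scheme is log regular at a point if and only if a canonical ring attached to that point has finite global dimension. The criterion is new even in the saturated case. It makes the stability of log regularity under generization a formal consequence.
\end{abstract}

\tableofcontents

\section*{Conventions and Notation}

Rings are commutative with identity. Monoids are commutative, cancellative and written additively, and a finitely generated one is called \emph{fine}. Log structures live on the Zariski site; see \cite{Ka89,Og} for background. Complexes are indexed homologically. A \emph{cone} is the set of nonnegative rational combinations of finitely many vectors in a $\Q$-vector space. A monoid is \emph{sharp} if it has no nonzero units, and a homomorphism of monoids is \emph{local} if it takes nonunits to nonunits.

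\begin{list}{}{\setlength{\itemindent}{0pt}\setlength{\leftmargin}{0.9in}\setlength{\labelwidth}{0.8in}}
\item[$P^*,\ P^+$\hfill] the units and the nonunits of the monoid $P$.
\item[$\overline P$\hfill] the sharp monoid $P/P^*$.
\item[$G,\ \overline G$\hfill] the groups $P^{gp}$ and $P^{gp}/P^*$, whenever a monoid called $P$ is in play.
\item[$P^{sat}$\hfill] the elements of $G$ that have a positive multiple in $P$.
\item[$P-F$\hfill] the monoid obtained from $P$ by inverting the submonoid $F$.
\item[{$R[P]$}\hfill] the monoid algebra. Monomials are written $t^p$, $y^p$ or $z^p$.
\item[$(K)$\hfill] the ideal of a $\Z[P]$-algebra generated by the image of $K\subseteq P$.
\item[$\wdim R$\hfill] the weak global dimension of $R$, that is, the supremum of the $i$ for which $\Tor_i^R$ is not identically zero.
\end{list}

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

The singularities of a toric variety are accounted for by its monomials. Kato~\cite{Ka94} turned this observation into a definition that needs no base field. A locally Noetherian scheme $X$ with a fine saturated log structure $\M$ is log regular at $x$ if $\O_{X,x}/(\M_x^+)$ is regular and
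\begin{equation}\label{E:Kato}
\dim\O_{X,x}=\dim\O_{X,x}/(\M_x^+)+\rank\overline\M_x^{gp}.
\end{equation}
The most delicate basic fact about this notion is the localization theorem: log regularity at $x$ implies log regularity at every generization of $x$. It is stated in \cite[(7.1)]{Ka94}. Gabber noticed that the argument there is incomplete (see \cite[\S2.3]{AT}), and full proofs appear in \cite{GR} and \cite{Og}.

Thompson~\cite{Th} used Gabber's notion of t-flatness to extend the theory, and the localization theorem in particular, to fine log structures for which the groups $\overline\M_x^{gp}$ are torsion-free. This hypothesis is a real restriction. As he points out, it excludes the pinch point $x^2z=y^2$, which is a non-normal toric surface. Nor can it simply be deleted, because the localization theorem then becomes false (Example~\ref{X:fail}).

For ordinary regular local rings, the localization theorem follows from the theorem of Auslander, Buchsbaum and Serre~\cite{Se} that regularity is equivalent to finite global dimension. Discussing the logarithmic localization theorem in his lectures~\cite{Te}, Temkin writes:
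\begin{quotation}
\noindent However, in the classical case there is a conceptual proof which uses Serre's cohomological criterion of regularity, and no logarithmic analogue was found so far.
\end{quotation}
Two other classical criteria do have logarithmic analogues. Conde-Lago and Majadas~\cite{CM} characterize log regularity by the vanishing of a homology group of the log cotangent complex at the residue field; see also Lodh~\cite{Lo}. Takeuchi~\cite{Ta} proves a logarithmic Kunz theorem in characteristic $p$ for fine log schemes whose groups $\overline\M_x^{gp}$ have no $p$-torsion.

In Section~\ref{S:regularity} we supply the analogue of Serre's criterion, in every characteristic and for every fine log structure. We call $(X,\M)$ log regular at $x$ if $\O_{X,x}$ is t-flat and a certain torsor over the stratum through $x$ is regular. This is the notion of Kato and Thompson whenever $\overline\M_x^{gp}$ is torsion-free. To $x$ we attach a canonical graded ring $\C_x$, the root algebra. In the saturated case its graded modules are the parabolic sheaves with rational weights. The main result, Theorem~\ref{T:Serre}, says that
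\begin{center}
\emph{$(X,\M)$ is log regular at $x$ if and only if $\C_x$ has finite global dimension.}
\end{center}
Theorem~\ref{T:Cox} is a Noetherian companion: log regularity is equivalent to the ordinary regularity of one explicit finitely generated $\O_{X,x}$-algebra. Either criterion gives the localization theorem for all fine log schemes (Theorem~\ref{T:gen}), and we do not use the earlier proofs. We also show that log regularity passes to the closures of strata, that it can be tested on the saturation, and that it is an open condition on quasi-excellent schemes. Finally, we remove the hypothesis on $p$-torsion from the logarithmic Kunz theorem (Corollary~\ref{C:Kunz}). For saturated log structures we claim only the two criteria, and not these consequences, as new.

Section~\ref{S:prelim} introduces the algebras we need and proves that the monoid algebra of a rational cone has finite weak global dimension. Section~\ref{S:tflat} concerns t-flatness. Its local criterion is known, and we include a short proof of the form we use.

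Several ingredients come from elsewhere. The Noetherian algebra is a ramified version of Cox's coordinate ring~\cite{Co}, which Iwanari~\cite{Iw} and Satriano~\cite{Sa} adapted to log schemes. The root algebra presents the infinite root stack of Talpo and Vistoli~\cite{TV}. Our use of flat idempotent ideals follows the work of Bhatt and Scholze on perfect rings~\cite{BS} and of Geist and Miller on orthants~\cite{GM}. The converse half of Theorem~\ref{T:Serre} is modelled on Serre's original argument.

\section{Preliminaries}\label{S:prelim}

From now on, $(X,\M)$ is a fine log scheme and $X$ is locally Noetherian. Locally it is the log scheme $\Spec(P\xrightarrow{\beta}A)$ associated with a homomorphism $\beta$ from a fine monoid $P$ to the multiplicative monoid of a Noetherian ring $A$.

\subsection{Charts and Lorenzon's Algebra}

\begin{defn}
We say $\beta:P\to A$ is a \emph{local chart} if $P$ is fine, $A$ is a Noetherian local ring and $\beta^{-1}(A^*)=P^*$. In this case we put
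\[
A_0=A/(P^+),\qquad \A=A_0\otimes_{\Z[P^*]}\Z[P],\qquad T=A_0\otimes_{\Z[P^*]}\Z[G].
\]
\end{defn}

The rings $\A$ and $T$ are free $A_0$-modules, with bases given by representatives of $\overline P$ and of $\overline G$. In particular $\A\subseteq T$.

A chart $P$ near $x\in X$ yields a local chart $P-F\to\O_{X,x}$, where $F$ is the face of elements that are invertible at $x$. If $\beta$ is a local chart at $x$, then $\M_x$ is the pushout $A^*\oplus_{P^*}P$. Hence $\overline\M_x=\overline P$, and the three rings above are unchanged when $P$ is replaced by $\M_x$. So they depend only on the log structure at $x$, and we also write $T_x$ for $T$. The ring $\A$ is Lorenzon's algebra (see \cite{Lor} and \cite[\S1.6]{Th}) restricted to the stratum $\Spec A_0$. The scheme $\Spec T$ is a torsor over this stratum under $\Spec\Z[\overline G]$.

\subsection{Rees Algebras}

\begin{defn}
Let $\beta:P\to A$ be given, and let $\lambda:P\to S$ be a homomorphism of monoids. Map $P$ to $G\oplus S$ by $p\mapsto(p,\lambda(p))$. The \emph{Rees algebra} of $\lambda$ is
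\[
\R(\lambda)=A\otimes_{\Z[P]}\Z[G\oplus S]=A[G\oplus S]\big/\big(\beta(p)-t^py^{\lambda(p)}\big)_{p\in P}.
\]
It is a $\Z[S]$-algebra through the monomials $y^s$. We grade it by $S^{gp}$, placing $A$ in degree zero and $t^gy^s$ in degree $s-\lambda(g)$.
\end{defn}

\begin{lemma}\label{L:Rees}
Rees algebras have the following properties.
\begin{itemize}
\item[(1)] For a homomorphism $S\to S'$, we have $\R(P\to S')=\R(\lambda)\otimes_{\Z[S]}\Z[S']$.
\item[(2)] If $F$ is a face of $P$ and $\beta(F)\subseteq A^*$, then $\R(\lambda)=\R(P-F\to S-\lambda(F))$.
\item[(3)] If $S=S'\oplus W$ with $W$ a group and $\lambda=(\lambda',\omega)$, then $\R(\lambda)\cong\R(\lambda')[W]$.
\item[(4)] If $\beta$ is a local chart at $x$, $S$ is sharp and $\lambda$ is local, then $\R(\lambda)/(S^+)=T$. Moreover, $\R(\lambda)$ depends only on $\M_x\to A$ and the induced map $\overline\M_x\to S$.
\end{itemize}
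\end{lemma}

\begin{proof}
(1) is associativity of the tensor product. For (2), the elements $y^{\lambda(f)}=t^{-f}\beta(f)$ with $f\in F$ are already units. For (3), apply the automorphism $(g,s,w)\mapsto(g,s,w-\omega(g))$ of $G\oplus S'\oplus W$. For (4), modulo $(S^+)$ the defining relations become $\beta(p)=0$ for $p\in P^+$ and $\beta(u)=t^u$ for $u\in P^*$. The last assertion holds because $\M_x\oplus_P(G\oplus S)=\M_x^{gp}\oplus S$.
\end{proof}

We will use two kinds of Rees algebras.

\begin{defn}
A homomorphism $\lambda:P\to\N^r$ is a \emph{Cox homomorphism} if
\[
\lambda(G)\subseteq2\Z^r\qquad\text{and}\qquad P^{sat}=\{g\in G\mid\lambda(g)\in\N^r\}.
\]
We then call $\R(\lambda)$ a \emph{Cox algebra} and write $y_1,\dots,y_r$ for the monomials corresponding to the basis of $\N^r$.
\end{defn}

Every fine monoid has a Cox homomorphism. Indeed, $P^{sat}$ is the preimage in $G$ of the cone generated by $P$ in $G\otimes\Q$. This cone is cut out by finitely many integral linear forms, and we double them. Positive multiples of a Cox homomorphism are Cox homomorphisms. A Cox homomorphism is local, since $\lambda(p)=0$ gives $-p\in P^{sat}$ and so $p\in P^*$.

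\begin{defn}
Let $\beta:P\to A$ be a local chart at $x$, and let $\sigma$ be the cone generated by $\overline P$ in $V=\overline G\otimes\Q$. The \emph{root algebra} of $(X,\M)$ at $x$ is the $V$-graded ring
\[
\C_x=\R(P\to\sigma).
\]
\end{defn}

If the image of $p\in P$ lies in $-\sigma$, then $np+p'\in P^*$ for some $n>0$ and $p'\in P$, so $p\in P^*$. Thus $\sigma$ is sharp and $P\to\sigma$ is local. By Lemma~\ref{L:Rees}(4), $\C_x$ does not depend on the chart. When the log structure is trivial, $\C_x=\O_{X,x}$.

\subsection{Homogeneous Primes}

The next lemma is a standard variant of the theorem of Matijevic and Roberts~\cite{MR}.

\begin{lemma}\label{L:graded}
Let $B$ be a Noetherian $\Z^r$-graded ring, let $\q\subset B$ be prime, and let $\q^*$ be the ideal generated by the homogeneous elements of $\q$. Then $\q^*$ is prime, and $B_\q$ is regular if and only if $B_{\q^*}$ is regular.
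\end{lemma}

\begin{proof}
Consider two maps $B\to B[\Z^r]$: the inclusion, and the map sending a homogeneous $b$ to $bz^{\deg b}$. They differ by an automorphism of $B[\Z^r]$, so both are smooth. The prime $\q B[\Z^r]$ contracts to $\q$ along the first and to $\q^*$ along the second. Regularity ascends and descends along flat local homomorphisms with regular closed fiber \cite[Theorem~23.7]{Ma}.
\end{proof}

\subsection{Monoid Algebras of Cones}

Let $\sigma$ be a sharp cone of dimension $d$ with $m$ edges. We write $F^\circ$ for the relative interior of a face $F$, and $\langle w\rangle$ for the smallest face containing $w\in\sigma$. For a nonzero face $F$, let $I_F\subseteq\Z[\sigma]$ be the span of the monomials $y^w$ with $F\subseteq\langle w\rangle$.

\begin{lemma}\label{L:resolution}
With this notation:
\begin{itemize}
\item[(1)] For any $v\in F^\circ$, $I_F$ is the increasing union of the principal ideals $(y^{v/n!})$. In particular, $I_F$ is a flat ideal and $I_F^2=I_F$.
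\item[(2)] For every face $F$, the module $\Z[F]=\Z[\sigma]/(\sigma\setminus F)$ has a flat resolution of length at most $m$. Its term of degree zero is $\Z[\sigma]$, and its other terms are direct sums of ideals $I_{F'}$ with $F'\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $w-v/n\in\sigma$ for large $n$ exactly when each of the linear forms defining $\sigma$ that is positive at $v$ is also positive at $w$. This says $v\in\langle w\rangle$.

(2) Take the tensor product of the complexes $I_\rho\to\Z[\sigma]$, placed in degrees $1$ and $0$, over the edges $\rho\not\subseteq F$. By (1), the tensor product of a nonempty family of the $I_\rho$ is $I_{F'}$, where $F'$ is the smallest face containing these edges. The complex is graded by $\sigma$. Its component of degree $w$ is the augmented chain complex of the full simplex on the set of edges of $\langle w\rangle$ not contained in $F$. This component is acyclic unless the set is empty, that is, unless $w\in F$. In that case it is $\Z$ in homological degree zero.
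\end{proof}

\begin{lemma}\label{L:almost}
Suppose $d>0$. For all $\Z[\sigma]$-modules $M$ and $N$ and all $j>d+1$, we have $I_\sigma\otimes_{\Z[\sigma]}\Tor_j^{\Z[\sigma]}(M,N)=0$.
\end{lemma}

\begin{proof}
Choose a lattice $\Lambda$ of rank $d$ in $\sigma^{gp}$, let $Q=\sigma\cap\Lambda$, and pick $v\in Q\cap\sigma^\circ$. Put $R=\Z[Q]$, $R^e=R\otimes_\Z R$ and $u=y^v\otimes y^v$. The ring $R^e$ is Noetherian. Let $\Omega$ be the $d$th syzygy of $R$ in a resolution by finitely generated free $R^e$-modules. Inverting $u$ turns $R^e\to R$ into $\Z[\Lambda\oplus\Lambda]\to\Z[\Lambda]$, whose kernel is generated by a regular sequence of length $d$. So $\Omega[1/u]$ is projective, and for some $c>0$ multiplication by $u^c$ on $\Omega$ factors through a free module. Therefore $u^c$ annihilates $\Tor_j^{R^e}(R,-)$ for $j>d$.

For $R$-modules $M$ and $N$, we have $M\Lotimes_RN=R\Lotimes_{R^e}(M\Lotimes_\Z N)$, and $M\Lotimes_\Z N$ has homology only in degrees $0$ and $1$. Hence $u^{2c}$, which acts as $y^{4cv}$, annihilates $\Tor_j^R(M,N)$ for $j>d+1$.

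The monoid $\frac1nQ$ is isomorphic to $Q$. So, with the same $c$, the element $y^{4cv/n}$ annihilates $\Tor_j$ over $\Z[\frac1nQ]$ for $j>d+1$. Now let $M$ and $N$ be $\Z[\sigma]$-modules. Then
\[
H=\Tor_j^{\Z[\sigma]}(M,N)=\varinjlim_n\Tor_j^{\Z[\frac1{n!}Q]}(M,N).
\]
Each element of $H$ is annihilated by $y^{4cv/n!}$ for all large $n$, so $I_\sigma H=0$. Since $I_\sigma=I_\sigma^2$, it follows that $I_\sigma\otimes H=0$.
\end{proof}

\begin{thm}\label{T:cone}
We have $\wdim\Z[\sigma]\leq2m+d+1$.
\end{thm}

\begin{proof}
For each face $F$, let $J_F\subseteq\Z[F]$ be the span of the $y^w$ with $w\in F^\circ$. This is a flat $\Z[F]$-module. Indeed $J_{\{0\}}=\Z$, and for $F\neq0$ we apply Lemma~\ref{L:resolution}(1) to the cone $F$. Listing the faces in order of nonincreasing dimension gives a finite filtration of $\Z[\sigma]$ by ideals, with quotients $J_F$. So, for $\Z[\sigma]$-modules $M$ and $N$, the complex $M\Lotimes_{\Z[\sigma]}N$ is an iterated extension of the complexes
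\[
J_F\Lotimes_{\Z[\sigma]}M\Lotimes_{\Z[\sigma]}N=J_F\otimes_{\Z[F]}\big(M_F\Lotimes_{\Z[F]}N_F\big),
\]
where $M_F=\Z[F]\Lotimes_{\Z[\sigma]}M$ and $N_F$ is defined likewise. By Lemma~\ref{L:resolution}(2), $M_F$ and $N_F$ have homology only in degrees $0,\dots,m$. The homology of the displayed complex in degree $n$ is therefore built from subquotients of the modules
\[
J_F\otimes_{\Z[F]}\Tor_j^{\Z[F]}(H_aM_F,H_bN_F),\qquad a+b+j=n,\quad a,b\leq m.
\]
These vanish for $j>d+1$. For $F\neq0$ this is Lemma~\ref{L:almost} applied to the cone $F$, and for $F=0$ it holds because $\wdim\Z=1$.
\end{proof}

\section{t-Flatness}\label{S:tflat}

\subsection{Local Criterion for t-Flatness}

\begin{defn}[Gabber]
A $\Z[P]$-module $E$ is \emph{t-flat} if $\Tor_1^{\Z[P]}(\Z[P]/(K),E)=0$ for every ideal $K\subseteq P$.
\end{defn}

We say a $\Z[P]$-module is \emph{admissible} if it is $G$-graded and torsion-free as an abelian group. A \emph{weight} on a fine monoid $P$ is a local homomorphism $\ell:P\to\N$. For example, the sum of the coordinates of a Cox homomorphism is a weight. Given $\ell$, let $\a_n\subseteq\Z[P]$ be the ideal spanned by the $t^p$ with $\ell(p)\geq n$. Then $\Z[P]/\a_1=\Z[P^*]$, and each power of $\a_1$ contains $\a_n$ for large $n$. For any $\Z[P]$-algebra $A$, multiplication gives a surjection of graded rings
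\[
\mu:A/(P^+)\otimes_{\Z[P^*]}\Z[P]\longrightarrow\gr_\ell A=\bigoplus_{n\geq0}\a_nA/\a_{n+1}A.
\]
The part of degree $n$ of the source is $(\a_n/\a_{n+1})\otimes_{\Z[P]}A$. For a local chart, the source is $\A$.

The following criterion goes back to Gabber. See \cite[\S2.2]{Th} for torsion-free monoids, and \cite[6.1.40, 6.4.31]{GR} and \cite[\S2]{Lo} for fine monoids.

\begin{prop}\label{P:criterion}
Let $\beta:P\to A$ be a local chart and let $\ell$ be a weight. The following are equivalent.
\begin{itemize}
\item[(1)] $A$ is t-flat.
\item[(2)] $\Tor_1^{\Z[P]}(\Z[P^*],A)=0$.
\item[(3)] $\mu$ is an isomorphism.
\item[(4)] $\Tor_i^{\Z[P]}(N,A)=0$ for all $i>0$ and all admissible $N$.
\end{itemize}
The implication (2)$\Rightarrow$(3) holds for an arbitrary $\Z[P]$-algebra $A$.
\end{prop}

\begin{proof}
Tensor products and $\Tor$ are taken over $\Z[P]$. Call a module \emph{layered} if it has a finite filtration whose quotients are direct sums of copies of $\Z[P]/\a_1$. Under (2), $\Tor_1(N,A)=0$ for every layered $N$.

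(4)$\Rightarrow$(1)$\Rightarrow$(2): The modules $\Z[P]/(K)$ are admissible, and $\Z[P^*]$ is one of them.

(2)$\Rightarrow$(3): Each $\Z[P]/\a_n$ is layered. So $\a_n\otimes A=\a_nA$ for all $n$, and $(\a_n/\a_{n+1})\otimes A=\a_nA/\a_{n+1}A$.

(3)$\Rightarrow$(2): Let $\xi$ lie in the kernel of $\a_1\otimes A\to A$. Suppose $\xi$ is the image of $\xi_n\in\a_n\otimes A$. Then $\mu$ kills the class of $\xi_n$ in $(\a_n/\a_{n+1})\otimes A$, so this class is zero and $\xi$ comes from $\a_{n+1}\otimes A$. By induction, $\xi\in(P^+)^j(\a_1\otimes A)$ for all $j$. Krull's intersection theorem gives $\xi=0$.

(2)$\Rightarrow$(4): Passing to a filtered union, we may assume $N$ is finitely generated. Choose a graded exact sequence $0\to N'\to N''\to N\to0$ with $N''$ finitely generated and free. Then $N'$ is finitely generated and admissible, so by dimension shifting it suffices to treat $i=1$.

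Let $N_{\geq n}$ be the sum of the components $N_g$ with $\ell(g)\geq n$. It is a submodule, and it equals $N$ for $n\ll0$. Each $N_g$ is a finitely generated torsion-free abelian group, hence free, and $P^*$ acts freely on the set of degrees. So $N_{\geq n}/N_{\geq n+1}$ is a free $\Z[P^*]$-module annihilated by $\a_1$, and $N/N_{\geq n}$ is layered. It follows that
\[
(N'/N'_{\geq n})\otimes A\to(N''/N''_{\geq n})\otimes A
\]
is injective. Thus the kernel of $N'\otimes A\to N''\otimes A$ lies in the image of $N'_{\geq n}\otimes A$ for all $n$. For each $j$ we have $N'_{\geq n}\subseteq\a_1^jN'$ when $n$ is large. So the kernel is zero, again by Krull's theorem.
\end{proof}

A weight on $P$ is the same thing as a weight on $\overline P=\overline\M_x$. Hence condition (3) involves only the log structure at $x$, and the t-flatness of $\O_{X,x}$ does not depend on the local chart.

\subsection{t-Flatness and Rees Algebras}

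Part (2) of the next proposition is related to the descent of t-flatness along Kummer homomorphisms in \cite[6.1.56]{GR} and \cite[\S2]{Lo}. We need it for homomorphisms that are not Kummer.

\begin{prop}\label{P:transfer}
Let $\beta:P\to A$ be a local chart and let $\lambda:P\to S$ be a homomorphism.
\begin{itemize}
\item[(1)] Suppose $A$ is t-flat. If $N$ is a $\Z[S]$-module that is torsion-free as an abelian group, then $\Tor_i^{\Z[S]}(N,\R(\lambda))=0$ for all $i>0$.
\item[(2)] Suppose $S$ is fine and sharp and $\lambda$ is local, and regard $\Z$ as $\Z[S]/(S^+)$. If $\Tor_1^{\Z[S]}(\Z,\R(\lambda))=0$, then $A$ is t-flat.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $t^p\in\Z[P]$ act on $N[G]=N\otimes_\Z\Z[G]$ by $y^{\lambda(p)}\otimes t^p$. This module is admissible, and $A\otimes_{\Z[P]}N[G]=\R(\lambda)\otimes_{\Z[S]}N$. If $N_\bullet\to N$ is a free resolution over $\Z[S]$, then $N_\bullet[G]\to N[G]$ is a resolution of an admissible module by admissible modules. By Proposition~\ref{P:criterion}(4), it remains exact after tensoring with $A$.

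(2) Choose a weight $\ell'$ on $S$. Then $\ell=\ell'\circ\lambda$ is a weight on $P$. Apply the implication (2)$\Rightarrow$(3) of Proposition~\ref{P:criterion} to the $\Z[S]$-algebra $\R(\lambda)$. By Lemma~\ref{L:Rees}(4), it gives $\gr_{\ell'}\R(\lambda)=T[S]$. Since $\beta(p)=t^py^{\lambda(p)}$, the map $A\to\R(\lambda)$ respects the filtrations. The composite
\[
\A\xrightarrow{\ \mu\ }\gr_\ell A\longrightarrow\gr_{\ell'}\R(\lambda)=T[S]\xrightarrow{\ y^s\mapsto1\ }T
\]
is the inclusion of $\A$ in $T$. So $\mu$ is injective and $A$ is t-flat.
\end{proof}

\section{Log Regularity}\label{S:regularity}

\subsection{Definition of Toric Singularity}

\begin{defn}\label{D:regular}
We say $(X,\M)$ is \emph{log regular} at $x$ if
\begin{itemize}
\item[(i)] $\O_{X,x}$ is t-flat, and
\item[(ii)] $T_x$ is a regular ring.
\end{itemize}
We say it is \emph{log regular} if this holds at every point.
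\end{defn}

We first compare this with the earlier definitions. The substance of part (2) below is in \cite[(6.1)]{Ka94} and \cite[\S3.2]{Th}.

\begin{prop}\label{P:compare}
Let $\beta:P\to A$ be a local chart at $x$.
\begin{itemize}
\item[(1)] If $T$ is regular, then $A_0$ is regular. The converse holds if the order of the torsion subgroup of $\overline G$ is invertible in $A$.
\item[(2)] If $\overline G$ is torsion-free, then $(X,\M)$ is log regular at $x$ if and only if $A_0$ is regular and \eqref{E:Kato} holds.
\end{itemize}
\end{prop}

\begin{proof}
(1) Write $\overline G\cong\Z^d\oplus\bigoplus_i\Z/n_i$ and lift the generators to $G$. This gives
\[
T\cong A_0[\Z^d][z_1,\dots,z_k]/(z_i^{n_i}-u_i)_i
\]
for some $u_i\in A_0^*$. So $T$ is faithfully flat over $A_0$, and it is smooth when the $n_i$ are invertible.

(2) By (1), we may assume $A_0$ is regular. Splitting $G\to\overline G$ gives $\A\cong A_0[\overline P]$, which is a domain of dimension $\dim A_0+\rank\overline G$. For a weight $\ell$, the algebra $\bigoplus_n\a_nA$ is finitely generated over $A$. The associated graded ring of such a filtration of a Noetherian local ring has the same dimension as the ring \cite[Theorem~4.5.6]{BH}. So $\dim\gr_\ell A=\dim A$. A proper quotient of $\A$ has smaller dimension than $\A$. Hence $\mu$ is an isomorphism if and only if \eqref{E:Kato} holds.
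\end{proof}

When there is torsion, the two more obvious definitions both fail to be stable under generization.

\begin{xmpl}\label{X:fail}
(1) Let $k$ be a field of characteristic different from $2$, let $P=\langle a,b\mid2a=2b\rangle$, and let
\[
A=k[[u,v,w]]\big/\big(u^2-v^2,\ (u+v)w^2\big),\qquad\beta(a)=u,\quad\beta(b)=v.
\]
Here $A_0=k[[w]]$ is regular, $\dim A=2$ and $\rank\overline G=1$, so \eqref{E:Kato} holds. At the prime $(u-v,w)$ the log structure is trivial, but the local ring is not reduced. So \eqref{E:Kato} cannot replace condition (i).

(2) Let $P$ be any sharp fine monoid such that $G$ has an element of prime order $p$. Let $A$ be the localization of $\Fp[P]$ at $(P^+)$. Then $A$ is t-flat and $A_0=\Fp$. The monomials are nonzerodivisors, so at a minimal prime the log structure is trivial and the local ring is a localization of $\Fp[G]$. It is faithfully flat over the nonreduced local ring $\Fp[\Z/p]$, so it is not reduced. Thus regularity of $A_0$ cannot replace condition (ii) in any of the cases left open by Proposition~\ref{P:compare}(1).
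\end{xmpl}

\subsection{The Cox Algebra}

\begin{thm}\label{T:Cox}
Let $(X,\M)=\Spec(P\xrightarrow{\beta}A)$, let $\lambda:P\to\N^r$ be any Cox homomorphism, and let $B=\R(\lambda)$. Then $(X,\M)$ is log regular at $\p\in\Spec A$ if and only if $B\otimes_AA_\p$ is a regular ring.
\end{thm}

\begin{proof}
We first reduce to a local chart. Replace $A$ by $A_\p$, let $F=\beta^{-1}(A^*)$, and let $I=\{i\mid\lambda_i(F)=0\}$. Choose $f\in F$ with $\lambda_i(f)>0$ for all $i\notin I$. If $\lambda_i(g)\geq0$ for all $i\in I$, then $g+nf\in P^{sat}$ for large $n$. So $\lambda_I=(\lambda_i)_{i\in I}$ is a Cox homomorphism for $P-F$. Since $\N^r-\lambda(F)=\N^I\oplus\Z^{r-|I|}$, parts (2) and (3) of Lemma~\ref{L:Rees} show that $B$ is a Laurent polynomial ring over $\R(\lambda_I)$. We may therefore assume $\beta$ is a local chart.

Write $y=(y_1,\dots,y_r)$. Then $B/(y)=T$, and $\Tor_1^{\Z[\N^r]}(\Z,B)$ is the Koszul homology module $H_1(y;B)$.

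Suppose $B$ is regular. For $p\in P^+$, the vector $\lambda(p)$ is nonzero and has even coordinates, so $y^{\lambda(p)}\in(y)^2$. The defining relations of $B$ now give
\[
B/(y)^2=T[y_1,\dots,y_r]/(y)^2.
\]
Hence, for every prime $\n\supseteq(y)$, the $y_i$ are linearly independent in the cotangent space of $B_\n$. They are then part of a regular system of parameters. So $T_\n$ is regular and $H_1(y;B)_\n=0$. As $H_1(y;B)$ is annihilated by $(y)$, it is zero. Thus $T$ is regular, and $A$ is t-flat by Proposition~\ref{P:transfer}(2).

Conversely, suppose $(X,\M)$ is log regular at $\p$. By Proposition~\ref{P:transfer}(1), $H_1(y;B)=0$. So, for every prime $\n\supseteq(y)$, the sequence $y$ is regular in $B_\n$ and the quotient $T_\n$ is regular. Hence $B_\n$ is regular.

To reach the other primes we use the $\Z^r$-grading. The subring $B'$ of elements of degree zero is spanned over $A$ by the monomials $t^gy^{\lambda(g)}$ with $g\in P^{sat}$. If $ng\in P$, the $n$th power of such a monomial is $\beta(ng)$. So $B'$ is integral over $A$. The ideal $B'\cap(y)$ is spanned by the monomials with $\lambda(g)\neq0$, and for these $\beta(ng)$ lies in the maximal ideal of $A$. So $B'\cap(y)$ is contained in the Jacobson radical of $B'$.

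Now let $\q$ be any prime of $B$. If $\q^*+(y)$ were the unit ideal, taking components of degree zero would give $1=q+b$ with $q\in\q^*$ and $b\in B'\cap(y)$. Then $q$ would be a unit, which is absurd. So some prime $\n$ contains $\q^*+(y)$. The ring $B_{\q^*}$ is a localization of $B_\n$, so it is regular by Serre's theorem. By Lemma~\ref{L:graded}, $B_\q$ is regular.
\end{proof}

\begin{rmk}
The factor $2$ in the definition of a Cox homomorphism is needed. If $P=\N$ and $\lambda$ is the identity, then $\R(\lambda)=A[t^{\pm1}]$, whose regularity says nothing about $\beta$.
\end{rmk}

\begin{xmpl}
For a Noetherian ring $R$ and $A=R[P]$, the Cox algebra is $R[G\oplus\N^r]$. So $\Spec(P\to R[P])$ is log regular if and only if $R[G]$ is regular; compare \cite{Is}. In particular, every affine toric variety, normal or not, is log regular. This includes the pinch point of \cite[\S1.3]{Th} in every characteristic.
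\end{xmpl}

\subsection{Serre's Criterion}

\begin{thm}\label{T:Serre}
Let $(X,\M)$ be a locally Noetherian fine log scheme and let $x\in X$. The following are equivalent.
\begin{itemize}
\item[(1)] $(X,\M)$ is log regular at $x$.
\item[(2)] $\C_x$ has finite weak global dimension.
\item[(3)] $\C_x$ has finite global dimension.
\item[(4)] Every finitely generated graded $\C_x$-module has finite flat dimension.
\end{itemize}
\end{thm}

\begin{proof}
Fix a local chart $\beta:P\to A$ at $x$ and write $\C=\C_x=\R(P\to\sigma)$. Let $\Lambda$ be the image of $G$ in $V$. For $n\geq1$, put
\[
S_n=\sigma\cap\tfrac1{n!}\Lambda,\qquad\C_n=\R(P\to S_n).
\]
The monoids $S_n$ are fine and sharp, the maps $P\to S_n$ are local, the rings $\C_n$ are Noetherian, and $\C=\varinjlim\C_n$.

\medskip
(1)$\Rightarrow$(2): Choose a Cox homomorphism $\lambda:P\to\N^r$ and put $\tau=\Q_{\geq0}^r$. The induced linear map $V\to\Q^r$ pulls $\tau$ back to $\sigma$. Since $\sigma$ is sharp, this map is injective, and we identify $\sigma$ with $V\cap\tau$. Let $B_\infty=\R(P\to\tau)$.

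The ring $B_\infty$ is the direct limit of the rings $\R(P\to\frac1{n!}\N^r)\cong\R(n!\lambda)$. These are regular by Theorem~\ref{T:Cox}. They are finite over $\R(\lambda)$, so their dimensions are at most $b=\dim\R(\lambda)$. This number is finite because $\R(\lambda)$ is finitely generated over a Noetherian local ring. As $\Tor$ commutes with filtered colimits, $\wdim B_\infty\leq b$.

By Lemma~\ref{L:Rees}(1) and Proposition~\ref{P:transfer}(1),
\[
B_\infty=\C\Lotimes_{\Z[\sigma]}\Z[\tau].
\]
So $B_\infty$ has flat dimension at most $w=\wdim\Z[\sigma]$ over $\C$, and $w$ is finite by Theorem~\ref{T:cone}. Moreover, the span of the $y^v$ with $v\in\tau\setminus V$ is a $\Z[\sigma]$-module complement to $\Z[\sigma]$ in $\Z[\tau]$. Hence $\C$ is a direct summand of the $\C$-module $B_\infty$. For any $\C$-modules $M$ and $N$, the complex $M\Lotimes_\C N$ is then a direct summand of
\[
B_\infty\Lotimes_\C M\Lotimes_\C N=(B_\infty\Lotimes_\C M)\Lotimes_{B_\infty}(B_\infty\Lotimes_\C N).
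\]
This complex has no homology above degree $b+2w$. So $\wdim\C\leq b+2w$.

\medskip
(2)$\Rightarrow$(3): Every ideal of $\C$ is generated by the images of its contractions to the $\C_n$, so it is countably generated. By a theorem of Jensen~\cite{Je}, a ring all of whose ideals are countably generated has global dimension at most its weak global dimension plus one.

\medskip
(3)$\Rightarrow$(4): Flat dimension is bounded by projective dimension.

\medskip
(4)$\Rightarrow$(1): Put
\[
H_n=\Tor_1^{\Z[S_n]}(\Z,\C_n),\qquad H=\Tor_1^{\Z[\sigma]}(\Z,\C)=\varinjlim H_n.
\]
Each $H_n$ is a finitely generated module over $\C_n/(S_n^+)=T$. We have $\C_{n+1}=\Z[S_{n+1}]\otimes_{\Z[S_n]}\C_n$, and $H_n\to H_{n+1}$ is the edge map in degree one of the base change spectral sequence for $\Tor$. So it is surjective. Hence $H$ is a finitely generated $T$-module, and $H_n=H$ for large $n$. The ring $T=\C/(\sigma^+)$ is graded by the lattice $\Lambda$. The module $H$ is graded by $V$, so its annihilator in $T$ is homogeneous.

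We claim that $T_\n$ is regular and $H_\n=0$ for every homogeneous prime $\n$ of $T$. Granting this, $T$ is regular by Lemma~\ref{L:graded}. Also $H=0$, since a prime $\q$ in the support of $H$ would put $\q^*$ in the support. So $H_n=0$ for large $n$, and $A$ is t-flat by Proposition~\ref{P:transfer}(2). It remains to prove the claim.

Let $D$ be the localization of $\C$ at the preimage of $\n$, and let $\kappa$ be its residue field. The $D$-module $\kappa$ is a localization of the cyclic graded module $T/\n$. By (4), there is a largest integer $u$ with $\Tor_u^D(\kappa,\kappa)\neq0$. Choose $f=(f_1,\dots,f_e)$ in $D$ lifting a minimal generating set of $\n T_\n$. The maximal ideal of $D$ is then $\m=(\sigma^+)+(f)$.

First, $u\geq e$. Indeed, the homomorphism of graded algebras
\[
\Tor^D(\kappa,\kappa)\to\Tor^{T_\n}(\kappa,\kappa)
\]
is the surjection $\m/\m^2\to\n T_\n/\n^2T_\n$ in degree one. For a Noetherian local ring, Serre~\cite{Se} proved that the exterior algebra on $\Tor_1(\kappa,\kappa)$ injects into $\Tor(\kappa,\kappa)$. So the product of the classes of $f_1,\dots,f_e$ has nonzero image, and it is a nonzero element of $\Tor_e^D(\kappa,\kappa)$.

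Next, let $E$ be the flat resolution of $\Z$ over $\Z[\sigma]$ given by Lemma~\ref{L:resolution}(2) for the face $\{0\}$. Let
\[
K=E\otimes_{\Z[\sigma]}\Kos(f;D),
\]
where $\Kos$ denotes the Koszul complex. This is a bounded complex of flat $D$-modules with $H_0(K)=\kappa$. The $f_i$ annihilate its homology. So do the $y^v$ with $v\in\sigma^+$, because $K$ represents $\Z\Lotimes_{\Z[\sigma]}\Kos(f;D)$. Thus every $H_j(K)$ is a $\kappa$-vector space.

Let $s$ be the largest integer with $H_s(K)\neq0$. In the spectral sequence
\[
\Tor_i^D(H_j(K),\kappa)\Longrightarrow H_{i+j}(K\otimes_D\kappa),
\]
the terms with $i>u$ or $j>s$ vanish, and the term with $(i,j)=(u,s)$ does not. Therefore $H_{u+s}(K\otimes_D\kappa)\neq0$. On the other hand, each $I_F$ with $F\neq0$ is idempotent and annihilates $\kappa$, so $I_F\otimes_{\Z[\sigma]}\kappa=0$. Hence $K\otimes_D\kappa=\Kos(f;\kappa)$, which is zero above degree $e$. We conclude that $u+s\leq e\leq u$. So $s=0$, and in particular $H_1(K)=0$.

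Finally, $K$ is the Koszul complex of $f$ on $E\otimes_{\Z[\sigma]}D$. The homology of $E\otimes_{\Z[\sigma]}D$ is $T_\n$ in degree zero and $H_\n$ in degree one. This yields the exact sequence of low degree terms
\[
H_2(f;T_\n)\to H_\n/(f)H_\n\to H_1(K)\to H_1(f;T_\n)\to0.
\]
So $H_1(f;T_\n)=0$. Thus $f$ is a regular sequence generating the maximal ideal of $T_\n$, and $T_\n$ is regular. It follows that $H_2(f;T_\n)=0$, so $H_\n=(f)H_\n$. By Nakayama's lemma, $H_\n=0$. This proves the claim.
\end{proof}

\begin{rmk}
Suppose $\M$ is saturated. The quotient of $\Spec\C_x$ by the group $\Spec\Z[V]$ is then the infinite root stack of $\Spec\O_{X,x}$. Graded $\C_x$-modules are the quasi-coherent sheaves on this stack, or equivalently the parabolic sheaves with rational weights \cite{BV,TV}. So condition (4) can be read as a statement about parabolic sheaves. We have not determined the exact global dimension of $\C_x$; the proof gives only the upper bound $b+2w+1$.
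\end{rmk}

\subsection{Localization}

\begin{thm}\label{T:gen}
Let $(X,\M)$ be a locally Noetherian fine log scheme that is log regular at $x$. Then it is log regular at every generization $x'$ of $x$.
\end{thm}

\begin{proof}
Take a local chart $P$ at $x$. Let $F$ be the face of elements invertible at $x'$, and let $W\subseteq V$ be the span of its image. Inverting the image of $F$ in $\sigma$ gives $\sigma+W\cong\sigma'\oplus W$, where $\sigma'\subseteq V/W$ is the cone of $\overline\M_{x'}$. By parts (2) and (3) of Lemma~\ref{L:Rees},
\[
\C_x\otimes_{\O_{X,x}}\O_{X,x'}\cong\C_{x'}[W].
\]
Weak global dimension does not increase under localization, and $\C_{x'}[W]$ is faithfully flat over $\C_{x'}$. So $\wdim\C_{x'}\leq\wdim\C_x$, and Theorem~\ref{T:Serre} applies.
\end{proof}

One can equally well use Theorem~\ref{T:Cox}, since the Cox algebra over $\O_{X,x'}$ is a localization of the Cox algebra over $\O_{X,x}$. By Proposition~\ref{P:compare}, Theorem~\ref{T:gen} contains the localization theorems of Kato--Gabber and of Thompson. The next result extends \cite[(7.2)]{Ka94} and its counterpart in \cite[\S3.4]{Th}.

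\begin{thm}\label{T:strata}
Let $\beta:P\to A$ be a local chart at a log regular point, let $F$ be a face of $P$, and let $A'=A/(P\setminus F)$. Then $\Spec(F\to A')$ is log regular. The ring $A'$ is reduced, and it is a domain if $F^{gp}/P^*$ is torsion-free.
\end{thm}

\begin{proof}
By Proposition~\ref{P:criterion}(4), $A'=A\Lotimes_{\Z[P]}\Z[F]$. Therefore
\[
\Tor_1^{\Z[F]}(\Z[P^*],A')=\Tor_1^{\Z[P]}(\Z[P^*],A)=0,
\]
and $A'$ is t-flat. The ring $T$ is free over $T'=A_0\otimes_{\Z[P^*]}\Z[F^{gp}]$, so $T'$ is regular. This gives log regularity at the closed point, and Theorem~\ref{T:gen} gives it everywhere.

For a weight $\ell$ on $F$, the filtration of $A'$ is separated, and $\gr_\ell A'$ is a subring of $T'$ by Proposition~\ref{P:criterion}(3). The ring $T'$ is reduced. When $F^{gp}/P^*$ is torsion-free, it is a Laurent polynomial ring over the domain $A_0$. The last assertions follow.
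\end{proof}

\begin{thm}\label{T:open}
Suppose every scheme of finite type over $X$ has open regular locus, as is the case when $X$ is quasi-excellent. Then the set of points at which $(X,\M)$ is log regular is open.
\end{thm}

\begin{proof}
We may assume $(X,\M)=\Spec(P\to A)$. Let $B$ be a Cox algebra, and let $\mathfrak b\subseteq B$ be an ideal defining its singular locus. The ring $B\otimes_AA_\p$ is regular exactly when $\mathfrak b$ meets the image of $A\setminus\p$. By Theorem~\ref{T:Cox}, the log regular locus is the complement of the closed set defined by the contraction of $\mathfrak b$ to $A$.
\end{proof}

\begin{thm}\label{T:sat}
A locally Noetherian fine log scheme is log regular at $x$ if and only if its saturation is log regular, in Kato's sense, at every point over $x$.
\end{thm}

\begin{proof}
Take a local chart $P\to A$ at $x$. The saturation of $\Spec(P\to A)$ is $\Spec(P^{sat}\to A')$, where $A'=A\otimes_{\Z[P]}\Z[P^{sat}]$. This ring is finite over $A$, so the points over $x$ are its maximal ideals. A Cox homomorphism for $P$ is also one for $P^{sat}$, and the two Cox algebras are the same ring $B$. This ring is regular if and only if $B\otimes_{A'}A'_{\m}$ is regular for every maximal ideal $\m$ of $A'$. Now apply Theorem~\ref{T:Cox} to both log schemes. The group of a sharp saturated monoid is torsion-free, so Proposition~\ref{P:compare}(2) identifies log regularity of the saturation with Kato's notion.
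\end{proof}

\subsection{Log Schemes over a Field}

Recall that a homomorphism of Noetherian rings is \emph{regular} if it is flat and has geometrically regular fibers.

\begin{thm}\label{T:field}
Let $k$ be a perfect field, let $A$ be a Noetherian $k$-algebra, and let $(X,\M)=\Spec(P\xrightarrow{\beta}A)$. Then $(X,\M)$ is log regular if and only if the homomorphism
\[
\gamma:k[P]\to A[G],\qquad t^q\mapsto\beta(q)z^q,
\]
is regular.
\end{thm}

\begin{proof}
Suppose $\gamma$ is regular, and let $\lambda$ be a Cox homomorphism. Setting $z^g=t^{-g}$ identifies $\R(\lambda)$ with $A[G]\otimes_{k[P]}k[\N^r]$. Regular homomorphisms are stable under base change of finite type, so $k[\N^r]\to\R(\lambda)$ is regular. Hence $\R(\lambda)$ is a regular ring, and Theorem~\ref{T:Cox} applies.

Conversely, suppose $(X,\M)$ is log regular, and fix a prime $\mathfrak Q$ of $A[G]$. After localizing $A$ and $P$, we may assume $\beta$ is a local chart and $\mathfrak Q$ lies over the maximal ideal of $A$. The ring $A[G]_{\mathfrak Q}$ is flat over $A$, so it is t-flat for the chart $\beta$. The chart $q\mapsto\beta(q)z^q$ defines the same log structure, so the ring is t-flat for this chart too. Thus
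\[
\Tor_1^{k[P]}(k[P^*],A[G]_{\mathfrak Q})=0.
\]
Modulo $(P^+)$, the map $\gamma$ becomes $k[P^*]\to A_0[G]$. This is the composite of the flat map $k[P^*]\to A_0[P^*]$, an automorphism of $A_0[P^*]$, and the free extension $A_0[P^*]\to A_0[G]$. By the local criterion for flatness \cite[Theorem~22.3]{Ma}, $\gamma$ is flat at $\mathfrak Q$.

For the fibers, let $\chi:k[P^*]\to L$ be a $k$-algebra homomorphism to a finitely generated field extension of $k$. We must show that $A_0[G]\otimes_{k[P^*]}L$ is regular. We may enlarge $L$ by a finite extension, so we may assume $\chi$ extends to a character $G\to L^*$. The substitution $z^g\mapsto\chi(g)t^{-g}$ then gives
\[
A_0[G]\otimes_{k[P^*]}L\cong T\otimes_kL.
\]
Since $k$ is perfect, $L$ is a localization of a smooth $k$-algebra. So $T\otimes_kL$ is regular.
\end{proof}

\begin{rmk}
In terms of Olsson's stack of log structures~\cite{Ol}, the regularity of $\gamma$ is the chart form of the statement that $(X,\M)\to\Spec k$ is a log regular morphism in the sense of Molcho and Temkin~\cite{MT}. So over a perfect field, Definition~\ref{D:regular} agrees with their relative notion.
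\end{rmk}

In characteristic $p$, the absolute Frobenius morphism of $(X,\M)$ is the usual one on $X$ and multiplication by $p$ on $\M$. Takeuchi~\cite[Corollary~3.3]{Ta} proved the following result under the assumption that $\overline\M^{gp}$ has no $p$-torsion. Like his proof, ours rests on the theorem of Radu and Andr\'e.

\begin{cor}\label{C:Kunz}
A locally Noetherian fine log scheme over $\Fp$ is log regular if and only if its absolute Frobenius morphism is log flat.
\end{cor}

\begin{proof}
We use the first chart criterion of Gillam~\cite[\S1.1]{Gi}, together with \cite[Theorem~4.6]{Ol}. Consider a morphism $\Spec(P\xrightarrow{\beta}A)\to\Spec(Q\xrightarrow{\beta'}A')$ given by compatible maps $h:Q\to P$ and $\varphi:A'\to A$, with $P$ and $Q$ fine. The criterion says that this morphism is log flat if and only if the ring homomorphism
\[
A'[Q^{gp}\oplus P]\big/\big(\beta'(q)z^q-t^{h(q)}\big)_{q\in Q}\longrightarrow A[G],\qquad az^gt^{q'}\mapsto\varphi(a)\beta(q')z^{h(g)+q'},
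\]
is flat.

Our assertion is local, so we may assume the log scheme is $\Spec(P\xrightarrow{\beta}A)$. Take $Q=P$ and $A'=A$, with $h$ multiplication by $p$ and $\varphi$ the Frobenius map. The source of the displayed homomorphism is then the base change of $\gamma:\Fp[P]\to A[G]$ along the Frobenius map of $\Fp[P]$. The homomorphism itself is the relative Frobenius map of $\gamma$. By the theorem of Radu and Andr\'e~\cite{Ra,An}, a homomorphism of Noetherian $\Fp$-algebras is regular if and only if its relative Frobenius map is flat. Now apply Theorem~\ref{T:field}.
\end{proof}

\end{document}
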